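\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=27mm]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{\upshape CAT(0)}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title[At infinity of spaces with a conical bicombing]
{At infinity of finite-dimensional spaces with a conical bicombing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a filtering family of closed convex subsets of a complete
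finite-dimensional metric space with a conical bicombing has either a common
point or a canonical common point at infinity. This extends a theorem of Caprace
and Lytchak from \cat{} spaces to a class containing Busemann spaces and
injective spaces. If the family leaves every bounded set, one finite-dimensional
asymptotic cone is enough. For \cat{} spaces we show that the only obstruction is
an infinite-dimensional Euclidean orthant in the asymptotic cones, and we find
the optimal rate at which the common point at infinity approaches the family.
\end{abstract}

\maketitle

\section{Introduction}

Busemann spaces, injective metric spaces and convex subsets of Banach spaces share
with \cat{} spaces a convexity property of the metric. Even in finite dimension
they are often not locally compact; think of products of $\RR$-trees with an
$\ell^p$-metric, or of asymptotic cones. Geodesic rays can then be produced neither
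by the Arzel\`a--Ascoli theorem nor by uniform convexity. The aim of this paper is
to show that a dimension bound can replace both.

Our starting point is a theorem of P.-E.~Caprace and A.~Lytchak
\cite[Theorem~1.1]{CL}. It concerns complete \cat{} spaces of finite telescopic
dimension, which means that the dimensions of \emph{all} asymptotic cones, with
arbitrary sequences of base points, are uniformly bounded. It asserts that such a
space satisfies the following alternative.
\begin{itemize}
\item[$(*)$] For every filtering family $\{X_\alpha\}$ of non-empty closed convex
subsets, either $\bigcap X_\alpha\neq\varnothing$, or $\bigcap\bd X_\alpha$ is
non-empty and has intrinsic radius at most $\pi/2$.
\end{itemize}
Here \textbf{filtering} means that the intersection of any two members contains a
member. For nested sequences, another construction of a common point at infinity is
due to B.~Duchesne \cite[\S4]{Duc}, and the proper case is treated in
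\cite[Proposition~3.2]{CM}. All these arguments use \cat{} comparison. We weaken
both the curvature assumption and the dimension assumption.

By a \textbf{bicombed space} we mean a complete metric space $X$ with a
\textbf{conical bicombing}, that is, a map $\sigma\colon X\times X\times[0,1]\to X$
such that $\sigma(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$ and
\begin{equation}\label{conical}
d\big(\sigma(x,y,s),\sigma(x',y',s)\big)\le(1-s)\,d(x,x')+s\,d(y,y').
\end{equation}
Convexity always refers to $\sigma$, and an \textbf{automorphism} is an isometry
commuting with $\sigma$. Complete Busemann spaces and injective spaces carry a
conical bicombing for which every isometry is an automorphism; see
\cite[Proposition~3.8]{Lang} for the latter. The boundary $\bd X$ is defined in
\S\ref{sec:boundary}. For Busemann spaces it is the usual visual boundary.

As in \cite{Kle}, the \textbf{dimension} of a metric space is the supremum of the
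covering dimensions of its compact subsets. A \textbf{based cone} of $X$ is an
asymptotic cone $\lim_\omega(t_j^{-1}X,o)$, where $\lim_\omega t_j=\infty$ and the
point $o\in X$ is fixed. A filtering family \textbf{escapes} if the distances
$d(o,X_\alpha)$ are unbounded. Limits over $\alpha$ are taken with respect to
reverse inclusion, and $t\mapsto\xi(t)$ is the ray from $o$ to $\xi\in\bd X$.

\begin{thm}\label{main}
Let $X$ be a bicombed space, let $o\in X$, and let $\{X_\alpha\}_{\alpha\in A}$ be a
filtering family of non-empty closed convex subsets.
\begin{enumerate}[\upshape(i)]
\item If the family does not escape and $X$ is finite-dimensional, then
$\bigcap X_\alpha\neq\varnothing$.
\item If the family escapes and some based cone of $X$ has dimension $\le n$, then
$\bigcap\bd X_\alpha$ contains a point $\xi$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every automorphism of $X$ which permutes the $X_\alpha$ fixes $\xi$.
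\item For all $\eta\in\bigcap\bd X_\alpha$ and $s\in[0,1]$,
\[
\liminf_{t\to\infty}\tfrac1t\,d\big(o,\sigma(\xi(t),\eta(t),s)\big)\ge1-s.
\]
\item With $\kappa=\frac{1}{(n+1)(2^{n+1}-1)}$, we have for all $t\ge0$
\[
\limsup_\alpha\big(d(\xi(t),X_\alpha)-d(o,X_\alpha)\big)\le-\kappa t.
\]
\end{enumerate}
\end{enumerate}
\end{thm}

If $X$ has dimension $\le n$, or asymptotic rank $\le n$, then all its asymptotic
cones have dimension $\le n$ (Lemma~\ref{dim}). In a finite-dimensional bicombed
space, every filtering family therefore has a common point in $X\cup\bd X$.

\begin{rem}\label{angle}
Property (b) is the form that the radius bound in $(*)$ takes in the absence of
angles. Suppose that $X$ is \cat{} and put
$\delta=\lim d(\xi(t),\eta(t))/t=2\sin(\angle(\xi,\eta)/2)$. Then (b) and the \cat{}
inequality give $(1-s)^2\le1-s(1-s)\delta^2$. Letting $s\to0$ yields $\delta^2\le2$,
that is, $\angle(\xi,\eta)\le\pi/2$. A non-escaping family in a complete \cat{} space
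always has a common point \cite[Theorem~14]{Mon}. Thus \cite[Theorem~1.1]{CL}
follows from part~(ii).
\end{rem}

For \cat{} spaces we can dispense with finite dimension, and we can determine the
best constant. Let $\ell^2_+$ be the set of vectors in $\ell^2$ with non-negative
coordinates.

\begin{thm}\label{cat}
Let $X$ be a complete \cat{} space, let $\{X_\alpha\}$ be an escaping filtering family
of non-empty closed convex subsets, and let $Z$ be any based cone of $X$.
\begin{enumerate}[\upshape(i)]
\item Either there is an isometric embedding $\ell^2_+\to Z$ sending $0$ to the base
point, or some $\xi\in\bigcap\bd X_\alpha$ satisfies {\upshape(a)}, {\upshape(b)}, and
{\upshape(c)} with some $\kappa>0$.
\item If $\dim Z\le n$, then the second case holds with $\kappa=1/\sqrt n$. This
constant is optimal for every $n\ge1$.
\end{enumerate}
\end{thm}

The corresponding estimate in \cite[Lemma~5.4]{CL} is
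$\frac12\big(1-\sqrt{n/(n+1)}\,\big)$, which is of order $1/(4n)$. For general
bicombed spaces we do not know the best constant in (c); it cannot exceed $1/n$
(Example~\ref{ex:sharp}). Theorem~\ref{cat} gives a necessary and sufficient
condition for $(*)$ to hold at all scales.

\begin{cor}\label{iff}
Let $X$ be a complete \cat{} space. Then $(*)$ holds in $X$ and in all its based cones
if and only if no based cone of $X$ contains an isometric copy of $\ell^2_+$.
\end{cor}

The proof of Theorem~\ref{main} uses neither gradient flows nor projections. Given
points tending to infinity, we span simplices on widely separated ones and pass to an
iterated limit, as A.~Brunel and L.~Sucheston \cite{BS} do for spreading models of
Banach spaces. The topological Radon theorem forces two disjoint faces of the limit
simplex to meet. The main observation is that such a coincidence makes a certain
convex combination of the points converge in $X$ itself. We deduce a Helly theorem for
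inverse sequences of convex sets (Theorem~\ref{towers}), whose simplest case is the
following. For finite families it is known, see \cite{Iva}.

\begin{thm}\label{helly}
Let $X$ be a bicombed space of dimension $\le n$. Consider a family of closed convex
subsets, at least one of which is bounded. If any $n+1$ members have a common point,
then all members do.
\end{thm}

\subsection*{Fixed points and minimal subsets}
An isometry $\gamma$ is \textbf{parabolic} if the function $d(x,\gamma x)$ does not
attain its infimum.

\begin{cor}\label{fixed}
Let $X$ be a finite-dimensional bicombed space, or a complete \cat{} space with a based
cone containing no isometric copy of $\ell^2_+$. Let $G$ be a group of automorphisms.
\begin{enumerate}[\upshape(i)]
\item If $G$ has a bounded orbit, then it fixes a point of $X$. If every finitely
generated subgroup has a bounded orbit, then $G$ fixes a point of $X\cup\bd X$.
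\item If $G$ centralises a parabolic automorphism, then it fixes a point of $\bd X$.
\item If $G$ fixes no point of $\bd X$, then there is a minimal non-empty closed convex
$G$-invariant subset of $X$.
\end{enumerate}
\end{cor}

Parts (ii) and (iii) extend Corollary~1.5 and Proposition~1.8(ii) of \cite{CL}. The
first assertion of (i) is classical for \cat{} spaces and is due to U.~Lang
\cite[Proposition~1.2]{Lang} for injective spaces. G.~Basso \cite{Bas} proved it for
bicombed spaces when there is a compact invariant set, and showed that it fails for
general complete Busemann spaces. A.~Karlsson \cite{Kar} showed, with no dimension
assumption, that a single isometry of a bicombed space fixes a metric functional. In a
non-proper space such a functional need not come from a point of $X\cup\bd X$.

\section{Preliminaries}

Balls $B(x,r)$ are closed, and $d_C$ is the distance function of a set $C$. A set is
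\textbf{convex} if it contains $\sigma(x,y,s)$ whenever it contains $x$ and $y$. A
function $u$ is \textbf{convex} if $u(\sigma(x,y,s))\le(1-s)u(x)+su(y)$. By
\eqref{conical}, the distance to a convex set is convex. In particular balls are
convex, and so are closures of convex sets. An ultralimit of pointed bicombed spaces
is a bicombed space.

\subsection{Inverse sequences}
An \textbf{inverse sequence} consists of pointed bicombed spaces $(Z_k,o_k)_{k\ge0}$
and $1$-Lipschitz maps $\pi\colon Z_{k+1}\to Z_k$ preserving base points. These maps
need not respect the bicombings. We call $Z_k$ the $k$th level and write $\pi_l$ for
the composite map from any higher level to $Z_l$. A pointed bicombed space $(X,o)$
provides two examples:
\begin{itemize}
\item the \textbf{constant sequence}, where $Z_k=X$ and $\pi$ is the identity;
\item the \textbf{dyadic sequence}, where $Z_k=2^{-k}X$ and
$\pi(x)=\sigma(o,x,\frac12)$.
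\end{itemize}

A \textbf{thread} is a sequence of points $\xi_k\in Z_k$ with $\pi(\xi_{k+1})=\xi_k$
and $d(o_k,\xi_k)$ bounded. The threads form a complete metric space for
$d_T(\xi,\eta)=\sup_k d(\xi_k,\eta_k)$. A \textbf{tower} is a sequence of non-empty
closed convex sets $K_k\subseteq B(o_k,L)$, for some $L$, with
$\pi(K_{k+1})\subseteq K_k$. A thread \textbf{lies in} the tower if $\xi_k\in K_k$ for
all $k$. A \textbf{convex system} is a sequence of convex functions
$u_k\colon Z_k\to\RR$ with $u_k\circ\pi\le u_{k+1}$. The distance functions of the
levels of a tower form a convex system.

Let $\Delta_N$ be the simplex of probability vectors in $\RR^N$. For
$l\le k_1\le\dots\le k_N$, points $p_m\in Z_{k_m}$ and $\mu\in\Delta_N$, we define
$[\mu;p_1,\dots,p_N]_l\in Z_l$ by induction on $N$. It is $\pi_l(p_1)$ if $\mu_1=1$.
Otherwise put $\mu'=(\mu_2,\dots,\mu_N)/(1-\mu_1)$ and
\[
[\mu;p_1,\dots,p_N]_l=\pi_l\Big(\sigma\big(p_1,[\mu';p_2,\dots,p_N]_{k_1},1-\mu_1\big)\Big).
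\]
When all points lie in one space and no map $\pi$ is involved, we omit the index $l$.

\begin{lem}\label{simplex}
Write $\Phi_l(\mu)=[\mu;p_1,\dots,p_N]_l$ and assume $d(o_{k_m},p_m)\le L$ for all $m$.
\begin{enumerate}[\upshape(i)]
\item We have $\pi\circ\Phi_{l+1}=\Phi_l$ for $l<k_1$. Deleting a point of weight zero
does not change $\Phi_l(\mu)$.
\item For every convex system, $u_l(\Phi_l(\mu))\le\sum_m\mu_m\,u_{k_m}(p_m)$.
\item $\Phi_l$ takes values in $B(o_l,L)$ and is $2NL$-Lipschitz for the
$\ell^1$-metric on $\Delta_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow directly by induction on $N$. The first half of (iii) is (ii)
for $u_k=d(o_k,\cdot)$. Let $\mu_1,\nu_1<1$, and let $w,w'\in Z_{k_1}$ be the
combinations of $p_2,\dots,p_N$ with weights $\mu',\nu'$. By \eqref{conical},
\[
d(\Phi_l(\mu),\Phi_l(\nu))\le(1-\mu_1)\,d(w,w')+2L|\mu_1-\nu_1|.
\]
If $\mu_1=1$, the same holds without the first term. Since
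$(1-\mu_1)\|\mu'-\nu'\|_1\le\|\mu-\nu\|_1$, the Lipschitz bound follows by induction.
\end{proof}

\subsection{Dimension}
We use three classical facts about a compact metric space $P$, see \cite{Eng,HW}. If
$\dim P\le n$, then $P$ embeds in $\RR^{2n+1}$. If for every $\eps>0$ there is a
continuous map from $P$ to a compact metric space of dimension $\le n$ with fibres of
diameter $\le\eps$, then $\dim P\le n$. If the Hausdorff measure $\mathcal H^m(P)$
vanishes, then $\dim P<m$.

The \textbf{asymptotic rank} \cite{Wen} of $X$ is the supremum of all $m$ such that some
asymptotic cone of $X$ contains a bi-Lipschitz copy of a compact subset of $\RR^m$ of
positive measure.

\begin{lem}\label{dim}
\begin{enumerate}[\upshape(i)]
\item An ultralimit $Z$ of pointed bicombed spaces $X_j$ of dimension $\le n$ has
dimension $\le n$.
\item An asymptotic cone $Z$ of a bicombed space of asymptotic rank $\le n$ has
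dimension $\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\subseteq Z$ be compact. Cover it by non-empty relatively open sets
$V_1,\dots,V_N$ of diameter $\le\eps$. Choose $v_a\in V_a$ and a subordinate partition
of unity $\psi\colon P\to\Delta_N$.

(i) For a suitable $j$ there are points $w_a\in X_j$ with
$|d(w_a,w_b)-d(v_a,v_b)|\le\eps$ for all $a,b$. Put $\theta(z)=[\psi(z);w_1,\dots,w_N]$.
Lemma~\ref{simplex}(ii) gives $d(\theta(z),w_a)\le3\eps$ for $z\in V_a$. So the fibres of
$\theta\colon P\to X_j$ have diameter $\le9\eps$, and $\dim P\le n$.

(ii) Now put $\theta(z)=[\psi(z);v_1,\dots,v_N]$. Then $d(z,\theta(z))\le\eps$, so the
fibres have diameter $\le2\eps$. By \cite{Kir}, a Lipschitz image of an $m$-simplex
with positive $\mathcal H^m$-measure contains a bi-Lipschitz copy of a compact subset of
$\RR^m$ of positive measure. Hence all such images in $Z$ are $\mathcal H^m$-null for
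$m>n$. Suppose that $n<m=\dim P<\infty$. The cover can be chosen of multiplicity
$\le m+1$. Then $\theta(P)$ lies in a Lipschitz image of the $m$-skeleton of $\Delta_N$,
so $\dim\theta(P)<m$. This gives the contradiction $\dim P<m$. Thus compact subsets of
finite dimension have dimension $\le n$. For arbitrary $P$, the set $\theta(P)$ has
finite Hausdorff dimension, so $\dim\theta(P)\le n$, and again $\dim P\le n$.
\end{proof}

\begin{lem}\label{radon}
Let $Z$ be a bicombed space of dimension $\le n$.
\begin{enumerate}[\upshape(i)]
\item For every continuous map $\phi\colon\Delta_{2n+3}\to Z$ there are $\mu,\nu$ with
disjoint supports such that $\phi(\mu)=\phi(\nu)$.
\item If any $n+1$ members of a finite family of convex subsets of $Z$ have a common
point, then all members do.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $\phi$ embeds in $\RR^{2n+1}$. So (i) is the topological Radon theorem
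\cite{BB}, which says that a continuous map from a $(d+1)$-dimensional simplex to
$\RR^d$ identifies two points of disjoint faces. By \cite[Proposition~2.2]{Iva},
assertion (ii) holds in a contractible Hausdorff space of dimension $\le n$ for any
finite family of sets whose intersections are all empty or contractible. Non-empty
convex sets are contractible by means of $\sigma$.
\end{proof}

We say that an inverse sequence has \textbf{dimension $\le n$} if
$\lim_\omega(Z_k,o_k)$ has dimension $\le n$ for some non-principal ultrafilter
$\omega$ on $\NN$. By Lemma~\ref{dim}(i), this holds for the constant sequence if
$\dim X\le n$. It holds for the dyadic sequence if some based cone
$\lim_\omega(t_j^{-1}X,o)$ has dimension $\le n$. Indeed, put
$k_j=\lfloor\log_2t_j\rfloor$ and let $\omega'$ be the image of $\omega$ under
$j\mapsto k_j$. Then $(z_k)\mapsto(z_{k_j})$ embeds $\lim_{\omega'}(2^{-k}X,o)$ in that
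cone, up to a constant scaling factor.

\subsection{The boundary}\label{sec:boundary}
Consider the dyadic sequence of $(X,o)$, with distances now measured in $X$. A thread
satisfies $d(o,\xi_k)=2^k\,d(o,\xi_0)$. We call it a \textbf{unit thread from $o$} if
$d(o,\xi_0)=1$. In this case the $\sigma$-geodesics from $o$ to $\xi_0$ and from
$\xi_k$ to $\xi_{k+1}$ concatenate to a geodesic ray $t\mapsto\xi(t)$ with
$\xi(2^k)=\xi_k$.

We define $\bd X$ as the set of unit threads from all points of $X$, two of them being
identified if $d(\xi_k,\eta_k)$ is bounded. Automorphisms act on $\bd X$ preserving
$d_T(\xi,\eta)=\lim2^{-k}d(\xi_k,\eta_k)$. Suppose that subsegments of
$\sigma$-geodesics are $\sigma$-geodesics, as is the case in Busemann spaces. Then unit
threads are the same as $\sigma$-rays, and $\bd X$ is the boundary studied in \cite{DL}.

\begin{lem}\label{boundary}
Every point of $\bd X$ is represented by exactly one unit thread $\xi$ from $o$. For a
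non-empty closed convex set $C$, it belongs to $\bd C$ if and only if $d_C(\xi_k)$ is
bounded, and then $d_C(\xi_k)\le d_C(o)$ for all $k$.
\end{lem}

\begin{proof}
Uniqueness holds because $2^{-k}d(\xi_k,\eta_k)$ is non-decreasing for threads from the
same point. Let $\xi$ be a unit thread from $o$, let $o'\in X$, and put
$H=\sigma(o',\cdot,\frac12)$. By \eqref{conical},
\[
d(H^m\xi_{k+m},H^{m+1}\xi_{k+m+1})\le2^{-m-1}d(o,o').
\]
So the limits $\xi'_k=\lim_mH^m\xi_{k+m}$ exist and satisfy
$d(\xi_k,\xi_k')\le d(o,o')$. They form a unit thread from $o'$. If $o'\in C$, then
$d_C\circ H\le\frac12d_C$. If moreover $d_C(\xi_k)$ is bounded, it follows that
$\xi'_k\in C$. Hence $\xi\in\bd C$ and $d_C(\xi_k)\le d(o,o')$ for every $o'\in C$. The
converse is clear.
\end{proof}

\section{Helly's theorem for inverse sequences}

In this section we fix an inverse sequence of dimension $\le n$ and an ultralimit
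$Z=\lim_\omega(Z_k,o_k)$ of dimension $\le n$.

\subsection{Convergent convex combinations}
For an ultrafilter $\UU$ on a set $I$, let $\UU^q$ be the ultrafilter on $I^q$ along
which the limit of a bounded real function is the iterated limit
$\lim_{i_1\to\UU}\cdots\lim_{i_q\to\UU}$.

\begin{prop}\label{key}
Let $\UU$ be an ultrafilter on $I$, and let $p_i\in Z_{k(i)}$ be points with
$\lim_\UU k(i)=\infty$ and $d(o_{k(i)},p_i)\le L$. Then there are $q\le n+1$,
$\mu\in\Delta_q$ and a thread $\xi$ such that for every $l$
\[
\xi_l=\lim_{\UU^q}\,[\mu;p_{i_1},\dots,p_{i_q}]_l
\]
in the metric of $Z_l$. In particular, every convex system of continuous functions for
which the values $u_{k(i)}(p_i)$ are bounded satisfies
$u_l(\xi_l)\le\lim_\UU u_{k(i)}(p_i)$.
\end{prop}

\begin{proof}
For $\mathbf i\in I^N$ write $\Phi_l(\mu;\mathbf i)=[\mu;p_{i_1},\dots,p_{i_N}]_l$. This
is defined for $\UU^N$-almost all $\mathbf i$, since almost all tuples satisfy
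$l\le k(i_1)\le\dots\le k(i_N)$.

Let $\mu,\nu$ be finitely supported probability measures on $\QQ$. Choose
$s_1<\dots<s_N$ containing both supports, view $\mu,\nu$ as points of $\Delta_N$, and put
\[
D_l(\mu,\nu)=\lim_{\mathbf i\to\UU^N}d\big(\Phi_l(\mu;\mathbf i),\Phi_l(\nu;\mathbf i)\big).
\]
By Lemma~\ref{simplex}(i), this does not depend on the choice of the $s_m$. Hence $D_l$
is a pseudometric, invariant under increasing bijections of $\QQ$. Moreover
$D_l\le D_{l+1}\le2L$. Let $D=\lim_lD_l$.

\smallskip\noindent
\emph{We claim that $D(\mu,\nu)=0$ for some $\mu,\nu$ with disjoint supports in
$\{1,\dots,2n+3\}$.}

\smallskip
Let $N=2n+3$. By Lemma~\ref{simplex}(iii), the limit defining $D_l$ is uniform on
$\Delta_N\times\Delta_N$. Choose $\mathbf i(l)$ for which the distance differs from $D_l$
by at most $2^{-l}$ everywhere. Then $\phi(\mu)=(\Phi_l(\mu;\mathbf i(l)))_l$ defines a
Lipschitz map $\Delta_N\to Z$ with $d(\phi(\mu),\phi(\nu))=D(\mu,\nu)$. The claim follows
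from Lemma~\ref{radon}(i).

\smallskip
One of the two measures, say $\mu$, has $q\le n+1$ atoms. Let $\mu_1,\dots,\mu_q$ be
their weights from left to right. For an increasing $q$-tuple $\mathbf s$ in $\QQ$ put
$\mu_{\mathbf s}=\sum\mu_m\delta_{s_m}$.

\smallskip\noindent
\emph{We claim that $D(\mu_{\mathbf s},\mu_{\mathbf s'})=0$ whenever $\mathbf s$ and
$\mathbf s'$ differ only in the $m$th entry.}

\smallskip
Let $\tilde\mu$ be obtained from $\mu$ by moving its $m$th atom to the right by
$\frac12$. Since the supports of $\mu$ and $\nu$ are disjoint sets of integers, some
increasing bijection of $\QQ$ takes $(\mu,\nu)$ to $(\tilde\mu,\nu)$. Thus
$D(\tilde\mu,\nu)=0$, and so $D(\mu,\tilde\mu)=0$. The pair
$\{\mu_{\mathbf s},\mu_{\mathbf s'}\}$ is the image of $\{\mu,\tilde\mu\}$ under an
increasing bijection, which proves the claim.

\smallskip
We can pass from $(1,\dots,q)$ to $(q+1,\dots,2q)$ by changing one entry at a time,
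beginning with the last. The two corresponding measures are therefore at $D$-distance
zero. Regarding $\mu$ as a point of $\Delta_q$, this says that for each $l$
\[
\lim_{\mathbf i\to\UU^q}\ \lim_{\mathbf j\to\UU^q}
d\big(\Phi_l(\mu;\mathbf i),\Phi_l(\mu;\mathbf j)\big)=0.
\]
So for each $\eps>0$ some ball of radius $\eps$ contains $\Phi_l(\mu;\mathbf j)$ for
almost all $\mathbf j$. As $Z_l$ is complete, the limit $\xi_l$ exists. The remaining
assertions follow from Lemma~\ref{simplex}.
\end{proof}

\subsection{Towers and their centres}

\begin{thm}\label{towers}
Let $\mathcal K$ be a non-empty family of towers. Suppose that any $n+1$ of them, not
necessarily distinct, have a common point on each level. Then some thread lies in all
of them.
\end{thm}

\begin{proof}
For $K\in\mathcal K$, the points of $Z$ represented by sequences $z_k\in K_k$ form a
convex set, and any $n+1$ of these sets meet. Let $\mathcal F\subseteq\mathcal K$ be
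finite. By Lemma~\ref{radon}(ii) there is a sequence $(z_k)$ with
$\lim_\omega d(z_k,K_k)=0$ for all $K\in\mathcal F$. Applying the maps $\pi$, we obtain
for each $k$ a point $p_{(\mathcal F,k)}\in Z_k$ at distance $\le2^{-k}$ from $K_k$ for
all $K\in\mathcal F$.

Let $I$ be the directed set of pairs $(\mathcal F,k)$ in which $\mathcal F$ contains one
fixed tower. The points $p_i$, $i\in I$, are at bounded distance from the base points.
Apply Proposition~\ref{key} to an ultrafilter containing all tails of $I$. For each
$K\in\mathcal K$, the convex system $u_k=d_{K_k}$ shows that the resulting thread
satisfies $d(\xi_l,K_l)=0$ for all $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{helly} and of Theorem~\ref{main}(i)]
By Lemma~\ref{radon}(ii), the family in Theorem~\ref{helly} has the finite intersection
property. Intersect its members with a bounded member and apply Theorem~\ref{towers} to
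the constant sequence. For Theorem~\ref{main}(i), apply Theorem~\ref{helly} to the sets
$X_\alpha\cap B(o,R)$, where $R>\sup_\alpha d(o,X_\alpha)$.
\end{proof}

The next statement adapts the construction of centres by Brodskii and Milman \cite{BM}.

\begin{prop}\label{centre}
The metric space $S$ of threads lying in a given tower has a point fixed by all
isometries of $S$.
\end{prop}

\begin{proof}
Put $\theta=\frac n{n+1}$ and $S_0=S$, and define
\[
S_{j+1}=\{\xi\in S_j\mid d_T(\xi,\eta)\le\theta\diam S_j\text{ for all }\eta\in S_j\}.
\]
We show by induction that $S_j$ is the set of threads lying in some tower $K$; it is then
non-empty by Theorem~\ref{towers}. For $\eta\in S_j$, the sets
$K_k\cap B(\eta_k,\theta\diam S_j)$ form a tower. Given
$\eta^0,\dots,\eta^n\in S_j$, the combination of $\eta^0_k,\dots,\eta^n_k$ with equal
weights lies in the $k$th level of all $n+1$ corresponding towers, by
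Lemma~\ref{simplex}(ii). By Theorem~\ref{towers} these towers, for all $\eta\in S_j$,
have a common thread. So their levelwise intersection is a tower, and its set of threads
is $S_{j+1}$.

The sets $S_j$ are closed, nested and invariant under the isometries of $S$, and
$\diam S_{j+1}\le\theta\diam S_j$. Their intersection is the required point.
\end{proof}

\section{Filtering families of convex sets}

Let $\{X_\alpha\}_{\alpha\in A}$ be an escaping filtering family of non-empty closed
convex subsets of a bicombed space $X$. Write $\alpha\le\beta$ if
$X_\beta\subseteq X_\alpha$. Threads and towers refer to the dyadic sequence of $(X,o)$,
and distances are measured in $X$. Put $|x|=d(o,x)$ and
\[
r_\alpha=d(o,X_\alpha),\qquad g_\alpha=d_{X_\alpha}-r_\alpha,\qquad
F=\limsup_\alpha g_\alpha,\qquad Y=\bigcap_\alpha\{g_\alpha\le0\}.
\]
The functions $g_\alpha$ and $F$ are convex, $1$-Lipschitz and vanish at $o$. For every
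function $g$ with these properties, $u_k=2^{-k}g$ is a convex system. The set $Y$ is
closed, convex and contains $o$. By Lemma~\ref{boundary}, $\bigcap\bd X_\alpha$ is the
set of unit threads from $o$ contained in $Y$.

For $\eta\in\bd X$ the sequence $2^{-k}F(\eta_k)$ is non-decreasing. We denote its limit
by $\slope(\eta)$. A change of base point alters $F$ by a bounded function, so the slope
does not depend on $o$. It is therefore preserved by every automorphism which permutes
the $X_\alpha$.

For $W=X$ or $W=Y$, and $t>0$, let
\[
c_W(t)=\tfrac1t\sup\{-F(y)\mid y\in W,\ |y|\le t\}.
\]
Moving points towards $o$ shows that $c_W(t)$ is non-increasing. Let $c_W\ge0$ be its
limit as $t\to\infty$. Since $-F(y)\le|y|$ and $-F(y)\le c_W(|y|)\,|y|$ on
$W\setminus\{o\}$, we have the following.
\begin{equation}\label{far}
\text{If $c_W>0$, $y_t\in W$ and $F(y_t)\le-c_Wt$, then }
\liminf_{t\to\infty}|y_t|/t\ge1.
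\end{equation}

\begin{lem}\label{steepest}
Suppose that $c_Y>0$ and that $\xi\in\bigcap\bd X_\alpha$ has slope $-c_Y$. Then $\xi$
satisfies {\upshape(b)}, and {\upshape(c)} with $\kappa=c_Y$.
\end{lem}

\begin{proof}
The inequality $F(\xi(t))\le-c_Yt$ holds for $t=0$ and $t=2^k$, hence for all $t$ by
convexity. This is (c). For $\eta\in\bigcap\bd X_\alpha$ and $s<1$, the point
$\sigma(\xi(t),\eta(t),s)$ lies in $Y$. As $F\le0$ on $Y$, the value of $F$ there is at
most $-c_Y(1-s)t$. Now (b) follows from \eqref{far}.
\end{proof}

\subsection{General case}
Assume that some based cone of $X$ has dimension $\le n$, so that the dyadic sequence has
dimension $\le n$. A \textbf{limit function} is a pointwise limit $f=\lim_\UU g_\alpha$
along an ultrafilter $\UU$ containing all tails of $A$. The supremum of all limit
functions is $F$.

\begin{lem}\label{single}
For every limit function $f$ there is a thread $\xi$ contained in $Y$ such that
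$|\xi_l|\le2^l$ and $f(\xi_l)\le-2^l/(2^{n+1}-1)$ for all $l$.
\end{lem}

\begin{proof}
Let $f=\lim_\UU g_\alpha$. We may discard the indices with $r_\alpha<1$. Choose
$x_\alpha\in X_\alpha$ with $|x_\alpha|\le r_\alpha+1$. Put
$k(\alpha)=\lfloor\log_2r_\alpha\rfloor$ and
$p_\alpha=\sigma(o,x_\alpha,2^{k(\alpha)}/|x_\alpha|)$, regarded as a point of level
$k(\alpha)$. Then $|p_\alpha|=2^{k(\alpha)}$. Since $g_\beta(x_\alpha)=-r_\beta$ for
$\beta\le\alpha$, convexity gives
\begin{equation}\label{triangular}
2^{-k(\alpha)}g_\beta(p_\alpha)\le
\begin{cases}
1&\text{for all }\beta,\\
0&\text{if }\beta\le\alpha,\\
-r_\alpha/(r_\alpha+1)&\text{if }\beta=\alpha.
\end{cases}
\end{equation}
Let $q$, $\mu$ and $\xi$ be provided by Proposition~\ref{key}. Its last assertion shows
that $|\xi_l|\le2^l$ and that $g_\beta(\xi_l)\le0$ for each $\beta$.

There is an index $m$ with
\[
\mu_m-(\mu_1+\dots+\mu_{m-1})\ge\frac1{2^q-1}.
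\]
Otherwise the partial sums would satisfy $s_m<2s_{m-1}+1/(2^q-1)$ for all $m$, giving
$s_q<1$. All $g_\alpha$ are $1$-Lipschitz, so
\[
f(\xi_l)=\lim_{\UU^q}g_{\alpha_m}(\xi_l)
=\lim_{\UU^q}g_{\alpha_m}\big([\mu;p_{\alpha_1},\dots,p_{\alpha_q}]_l\big).
\]
Almost all tuples satisfy $\alpha_1\le\dots\le\alpha_q$. Hence Lemma~\ref{simplex}(ii) and
\eqref{triangular} yield $2^{-l}f(\xi_l)\le\mu_1+\dots+\mu_{m-1}-\mu_m$. As $q\le n+1$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
For a limit function $f$, consider the sets
\[
\{y\in Y\mid|y|\le2^k,\ f(y)\le-\kappa2^k\},\qquad k\ge0.
\]
Given limit functions $f_0,\dots,f_n$, take the threads $\xi^0,\dots,\xi^n$ from
Lemma~\ref{single}. Each $f_i$ is non-positive on $Y$. So the combination of
$\xi^0_k,\dots,\xi^n_k$ with equal weights lies in the $k$th set of every $f_i$. These
sets thus form towers, any $n+1$ of which meet on each level. Theorem~\ref{towers} gives
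a thread common to all of them. Along it $F\le-\kappa2^k$, and therefore $c_Y\ge\kappa$.

For $c\in(0,c_Y]$ put
\[
K^c_k=\{y\in Y\mid|y|\le2^k,\ F(y)\le-c\,2^k\}.
\]
For $c<c_Y$ these sets are non-empty and form nested towers. By Theorem~\ref{towers},
$K^{c_Y}$ is a tower as well. Let $S$ be its set of threads. By \eqref{far} they are unit
threads. Every point of $\bigcap\bd X_\alpha$ has slope $\ge-c_Y$, and $S$ is exactly the
subset where equality holds. Hence every automorphism permuting the $X_\alpha$ induces an
isometry of $S$. The point $\xi\in S$ given by Proposition~\ref{centre} thus satisfies
(a). It satisfies (b) and (c) by Lemma~\ref{steepest}.
\end{proof}

\subsection{\cat{} case}
Now let $X$ be a complete \cat{} space, with no assumption on its dimension. Put $c=c_X$
and let $x_\alpha$ be the nearest point projection of $o$ to $X_\alpha$. The first lemma
rests on the familiar uniqueness of the direction of steepest descent, compare
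\cite[\S3]{KLM}.

\begin{lem}\label{positive}
If $c>0$, then some $\xi\in\bigcap\bd X_\alpha$ satisfies {\upshape(a)}, {\upshape(b)}, and
{\upshape(c)} with $\kappa=c$.
\end{lem}

\begin{proof}
Suppose that $y_k,y'_k$ lie in $B(o,2^k+R)$ for a fixed $R$, and that $F\le-c\,2^k$ at
both points. The same bound on $F$ holds at their midpoint. By \eqref{far}, the midpoint
has distance at least $2^k-o(2^k)$ from the base point. The \cat{} inequality then gives
$2^{-k}d(y_k,y'_k)\to0$.

In particular the sets $K_k=\{y\mid|y|\le2^k,\ F(y)\le-c\,2^k\}$ satisfy
$2^{-k}\diam K_k\to0$. They are non-empty, because $c_X(2^k)\ge c$ and nested bounded
closed convex sets have a common point. For each $l$, the nested sets $\pi_l(K_k)$ have
diameter at most $2^{l-k}\diam K_k$. So exactly one thread $\xi$ lies in the tower $K$.
By \eqref{far} it is a unit thread. It is the only point of minimal slope in $\bd X$,
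which proves (a).

Fix $\alpha$ and let $y_k$ be the projection of $\xi_k$ to $X_\alpha$. The projection is
$1$-Lipschitz and fixes $X_\beta$ pointwise for $\beta\ge\alpha$. Hence
$F(y_k)\le F(\xi_k)$ and $|y_k|\le2^k+r_\alpha$. By the first paragraph, the
non-decreasing sequence $2^{-k}g_\alpha(\xi_k)$ tends to $0$, so it is non-positive. Thus
$\xi\in\bigcap\bd X_\alpha$ and $c_Y=c$. Lemma~\ref{steepest} applies.
\end{proof}

Let $Z=\lim_\omega(t_j^{-1}X,o)$ be a based cone. We write $|z|$ also for the distance
to its base point. A sequence $\mathbf a=(\alpha_j)$ in $A$ is \textbf{remote} if
$\lim_\omega r_{\alpha_j}/t_j=\infty$. Remote sequences exist, and we order them termwise.
For such a sequence, the segments $[o,x_{\alpha_j}]$ converge to a ray $\rho_{\mathbf a}$
issuing from the base point of $Z$. Let
$b_{\mathbf a}(z)=\lim_s\big(d(z,\rho_{\mathbf a}(s))-s\big)$ be its Busemann function. For
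sequences $\mathbf a_i$ we write $\rho_i$ and $b_i$.

\begin{lem}\label{rays}
\begin{enumerate}[\upshape(i)]
\item If $\mathbf a_1\le\dots\le\mathbf a_m$ are remote, there is a $1$-Lipschitz map
$\phi\colon\RR^m\to Z$ with $\phi(se_i)=\rho_i(s)$ for $s\ge0$. It satisfies
$b_i(\phi(v))\le-v_i$.
\item For every remote $\mathbf a$ and every $z\in Z$ there is a remote
$\mathbf a'\ge\mathbf a$ with $b_{\mathbf a'}(z)\ge-c|z|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\alpha\le\beta$, then $d(x_\alpha,x_\beta)^2\le r_\beta^2-r_\alpha^2$ by the
properties of projections. So the comparison angle between $x_\alpha$ and $x_\beta$ at
$o$ is at most $\pi/2$. Hence $d(\rho_i(s),\rho_j(s'))^2\le s^2+s'^2$, and $\phi$ is
$1$-Lipschitz on the union of the positive half-axes. By the Kirszbraun theorem of Lang
and Schroeder \cite{LS}, a $1$-Lipschitz map from a subset of $\RR^m$ to a complete \cat{}
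space has a $1$-Lipschitz extension to $\RR^m$. Finally,
$b_i(\phi(v))\le\lim_s(\|v-se_i\|-s)=-v_i$.

(ii) Let $z=(z_j)$. The definition of $c$ gives $\lim_\omega F(z_j)/t_j\ge-c|z|$. Choose
$\alpha'_j\ge\alpha_j$ with $g_{\alpha'_j}(z_j)\ge F(z_j)-1$. If
$y_j\in[o,x_{\alpha'_j}]$ has distance $st_j$ from $o$, then
$g_{\alpha'_j}(z_j)\le d(z_j,y_j)-st_j$. Therefore
$d(z,\rho_{\mathbf a'}(s))-s\ge-c|z|$ for all $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cat}]
(i) By Lemma~\ref{positive} we may assume that $c=0$. We construct remote sequences
$\mathbf a_1\le\mathbf a_2\le\cdots$ and isometric embeddings
$\iota_m\colon\RR^m_+\to Z$, each extending the previous one, with
$\iota_m(se_i)=\rho_i(s)$. Start with any $\mathbf a_1$.

Given $\iota_m$, let $O$ be its image, a closed convex subset of $Z$. By
Lemma~\ref{rays}(ii) there is $\mathbf a_{m+1}\ge\mathbf a_m$ such that $b=b_{m+1}$ is
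non-negative at $\iota_m(1,\dots,1)$. By Lemma~\ref{rays}(i), the convex function
$b\circ\iota_m$ is non-positive on the half-axes, hence on $\RR^m_+$. It attains its
maximum $0$ at an interior point, so $b=0$ on $O$.

For $x\in O$ let $\rho^x$ be the ray from $x$ asymptotic to $\rho_{m+1}$. As
$b(\rho^x(s))=-s$, the projection of $\rho^x(s)$ to $O$ is $x$. For distinct $x,y\in O$,
the rays $\rho^x$ and $\rho^y$ thus make angles $\ge\pi/2$ with $[x,y]$. By
\cite[Proposition~II.9.3]{BH}, both angles equal $\pi/2$ and the rays bound a flat
half-strip. (A similar argument is used for flats in \cite[\S2]{BDL}.) Hence
$d(\rho^x(s),\rho^y(s'))^2=d(x,y)^2+(s-s')^2$, and we may put
$\iota_{m+1}(v,s)=\rho^{\iota_m(v)}(s)$. Since $Z$ is complete, the maps $\iota_m$ extend
to an isometric embedding of $\ell^2_+$.

\smallskip
(ii) By Lemma~\ref{positive} it suffices to show that $c\ge1/\sqrt n$. Suppose that
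$\eps=1/\sqrt n-c>0$. For remote sequences $\mathbf a_1\le\dots\le\mathbf a_m$, let $C_m$
be the intersection of the ball $\{|z|\le1\}$ with the horoballs $\{b_i\le-1/\sqrt n\}$.
Any $p$ of these horoballs contain the point $\phi(v)$, where
$v=(1,\dots,1)/\sqrt n\in\RR^p$ and $\phi$ is given by Lemma~\ref{rays}(i). For $p\le n$
this point also lies in the ball. So any $n+1$ of the sets meet, and
$C_m\ne\varnothing$ by Lemma~\ref{radon}(ii).

Let $z_m$ be the point of $C_m$ nearest to the base point. Starting from any
$\mathbf a_1$, use Lemma~\ref{rays}(ii) to choose $\mathbf a_{m+1}\ge\mathbf a_m$ with
$b_{m+1}(z_m)\ge-c$. Then $d(z_m,z_{m+1})\ge\eps$. Since $z_{m+1}\in C_m$, we get
$|z_{m+1}|^2\ge|z_m|^2+\eps^2$ for all $m$. This contradicts $|z_m|\le1$. Optimality is the
case $p=2$ of Example~\ref{ex:sharp}.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:sharp}
Let $X=\RR^n$ with the $\ell^p$-norm, $1<p<\infty$. Choose a coordinatewise non-decreasing
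unbounded sequence $v_m\in\RR^n_+$ whose directions accumulate at each of
$e_1,\dots,e_n$, and put $X_m=v_m+\RR^n_+$. The norming functional $\lambda_m$ of $v_m$ has
non-negative coefficients, so $g_m\ge-\lambda_m$. The $\lambda_m$ accumulate at each
coordinate functional. Hence $F(x)\ge-\min_ix_i\ge-n^{-1/p}\|x\|_p$, and (c) fails for
$\kappa>n^{-1/p}$.
\end{ex}

\begin{ex}
The closed convex subsets $\{\|v\|^2\le t\}$ and $\{\|v\|\le t\}$ of the Hilbert space
$\RR\oplus\ell^2$ are not locally compact and have infinite telescopic dimension. The
based cones of the first are rays, so Theorem~\ref{main}(ii) applies. The based cones of
the second are infinite-dimensional. By Bessel's inequality they contain no three pairwise
orthogonal rays from the base point, so Theorem~\ref{cat}(i) gives $(*)$.
\end{ex}

\begin{ex}
A large scale assumption does not suffice in Theorem~\ref{main}(i). The unit ball of $c_0$
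is bounded, and its nested closed convex subsets $\{a_1=\dots=a_m=1\}$ have empty
intersection.
\end{ex}

\begin{ex}
It is not enough to assume that the sets $X_\alpha\cup\bd X_\alpha$ have the finite
intersection property. Let $T$ be the tree made of rays $R_1,R_2,\dots$ with a common
origin, and let $X=T\times[0,1]$. The closures in $X\cup\bd X$ of the convex sets
$\big(\bigcup_{j\ge m}R_j\big)\times\{1/m\}$ have the finite intersection property but no
common point. So $(*)$ should not be read as quasi-compactness of $X\cup\bd X$ for the
topology described in \cite[Remark~1.2]{CL}.
\end{ex}

\section{Applications}

\subsection{The alternative at all scales}

\begin{proof}[Proof of Corollary~\ref{iff}]
A based cone of a based cone of $X$ is a based cone of $X$, with respect to the product
ultrafilter; see \cite[\S3.2]{DS}. If no based cone contains $\ell^2_+$, then $(*)$
therefore holds in $X$ and in all its based cones, by Theorem~\ref{cat}(i) and
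Remark~\ref{angle}.

Conversely, a copy of $\ell^2_+$ in a \cat{} space is closed and convex. As in
\cite[Example~5.6]{CL}, it violates $(*)$: the nested subsets $\{a_1=\dots=a_m=1\}$ have no
common point and no common point at infinity.
\end{proof}

\subsection{Fixed points and minimal subsets}

\begin{proof}[Proof of Corollary~\ref{fixed}]
By Theorems~\ref{main} and~\ref{cat}, Lemma~\ref{dim}(i) and Remark~\ref{angle}, a
$G$-invariant filtering family of non-empty closed convex sets has a common point unless
$G$ fixes a point of $\bd X$.

(i) The closed convex hull of a bounded orbit is bounded and invariant. It contains a
fixed point, by Proposition~\ref{centre} for the constant sequence, or by the circumcentre
construction in the \cat{} case. For the second assertion, the fixed point sets of the
finitely generated subgroups form a $G$-invariant filtering family of non-empty closed
convex sets. A common point of this family is fixed by $G$.

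(ii) The displacement function of an automorphism is convex by \eqref{conical}. For a
parabolic automorphism centralised by $G$, its non-empty sublevel sets are nested and
$G$-invariant, and they have no common point.

(iii) Every chain of non-empty closed convex $G$-invariant subsets has non-empty
intersection, so Zorn's lemma applies.
\end{proof}

\end{document}
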